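\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[noadjust]{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}[theorem]{Property}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\codim}{codim}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqm}{\mathbb{F}_{q^m}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Covers and a short proof of the Delsarte duality for defects of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

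\begin{abstract}
Borello, Polverino and Zullo determined the sequence of maximum non-zero defects of the Delsarte dual $U^d$ of an $\mathbb{F}_q$-subspace $U$ of an $\mathbb{F}_{q^m}$-vector space, and matched the subspaces that are minimal with respect to their defect on the two sides. We give a short, self-contained proof of both results. We introduce covers, certain pairs of subspaces whose definition is symmetric in $U$ and $U^d$. One application of the rank--nullity theorem shows that the maximum defects record the dimensions of the covers, and that the minimal subspaces are the members of the irredundant covers. The duality then amounts to exchanging the two members of a pair.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $\V$ be a vector space of dimension $k$ over $\fqm$, and let $U$ be an $n$-dimensional $\fq$-subspace that spans it. The way in which $U$ meets the $\fqm$-subspaces of $\V$ is a basic object of study in the theory of linear sets \cite{polverino}. It also matters in coding theory, where $U$ is the geometric form of a linear rank-metric code \cite{randrianarisoa}. The defect of an $\fqm$-subspace $T$ is the amount by which the $\fq$-dimension of $T\cap U$ exceeds the $\fqm$-dimension of $T$. Scattered and evasive subspaces \cite{BL,CMPZ,BCMT} are defined by bounds on the largest defect occurring in a given dimension.

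The Delsarte dual of $U$, introduced in \cite{CMPZ}, is an $\fq$-subspace $U^d$ of an $\fqm$-vector space of dimension $n-k$. Borello, Polverino and Zullo \cite{BPZ} described how defects behave under this operation. They constructed an inclusion-reversing bijection $T\mapsto T^d$ between the subspaces that are minimal with respect to their defect for $U$ and those for $U^d$ \cite[Theorem 1.26 and Corollary 1.27]{BPZ}. From it they obtained their main theorem \cite[Theorem 1.28]{BPZ}, which gives the sequence of maximum non-zero defects of $U^d$ and the subspaces that attain it. Our purpose is to prove these statements in a simpler way. We know of the following earlier routes to them, or to parts of them.
\begin{itemize}
\item The proof in \cite{BPZ} first estimates the defects of $T^d$ and $(T^d)^d$. It then shows by contradiction that the estimates are exact when $T$ is minimal, proves that $T^d$ is minimal too, and finally transports extremal subspaces in both directions.
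\item The numerical part can be deduced from the theorem of Bartoli, Csajb\'ok, Marino and Trombetti on the Delsarte dual of an evasive subspace \cite[Section 3.2]{BCMT}, applied to both $U$ and $U^d$. It also follows from a theorem of Marino, Neri and Trombetti \cite[Theorem 3.3]{MNT}, which rests on the Wei-type duality for generalized rank weights \cite{wei,ducoat}. Neither result states a correspondence between subspaces.
\item The correspondence can be deduced from the duality between flats and cyclic spaces of $q$-matroids \cite{JPV,AB,GLJ}, once the minimal subspaces have been identified with cyclic flats and $U^d$ with the dual $q$-matroid. The numerical part then needs a further argument.
\end{itemize}

These routes carry a subspace, or a rank function, to the dual side and examine what becomes of it. We work instead with an object that belongs to both sides from the start. A \emph{cover} is a pair of subspaces, one in each ambient space, subject to a condition which is symmetric in $U$ and $U^d$. A single lemma describes the covers in terms of the defects with respect to $U$. It shows that the maximum defects tell us in which dimensions covers exist, and that the minimal subspaces are the first members of the covers that cannot be shrunk. Both results follow by reading these descriptions from the other side. No estimate on the weight of $T^d$ or $(T^d)^d$ is needed, and neither is Wei-type duality or the theory of $q$-matroids. We use only elementary linear algebra.

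The map $T\mapsto T^d$ and the computation of its dimension come from \cite{BPZ}, and the latter is a form of the duality between shortening and puncturing, as in \cite{forney}. Obtaining a bijection from a relation between two lattices is the classical idea of a Galois connection \cite{ore}. In coding theory, Galois connections were used by Randriambololona \cite{randriam} to study slopes of codes. Connections between intervals of integers were used by Xu, Kan and Han \cite{XKH} to unify Wei-type theorems; see also \cite{ZXCKH}. Our contribution is the symmetric relation between the two lattices of $\fqm$-subspaces, and the proof that it yields.

\subsection*{Organization of the paper}

Section 1 recalls the definitions and contains the whole proof, which consists of Lemma \ref{lem:cover} and Theorems \ref{thm:minimal} and \ref{thm:main}.

Section 2 is not needed for the proof. There we recover the Wei-type duality for rank-metric codes and explain the link with cyclic flats of $q$-matroids.

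\section{Defects of $\fq$-subspaces and Delsarte duality}

In this section, $\V=\V(k,q^m)$ is an $\fqm$-vector space of dimension $k\geq 1$, and $U$ is an $\fq$-subspace of dimension $n>k$ which spans $\V$ over $\fqm$. Subspaces, spans $\la\,\cdot\,\ra$, dimensions and codimensions are taken over $\fqm$, unless $\fq$ is indicated. The terminology is that of \cite{BPZ}.

\begin{definition}
The \textbf{weight} and the \textbf{defect} of a subspace $T$ of $\V$ are
\[ w_U(T)=\dim_{\fq}(T\cap U)\qquad\text{and}\qquad \eps_U(T)=w_U(T)-\dim T. \]
For $0\leq r\leq k$, we write $\eps_U(r)$ for the largest defect of an $r$-dimensional subspace. A subspace $T$ is \textbf{minimal} (with respect to its defect) if $\eps_U(T')<\eps_U(T)$ for all $T'\subsetneq T$. We denote by $\mathcal{E}_U$ the set of minimal subspaces that are proper and have positive defect.
\end{definition}

\begin{property}\label{prop:monotone}
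We have $0=\eps_U(0)\leq \eps_U(1)\leq\cdots\leq\eps_U(k)=n-k$.
\end{property}
\begin{proof}
If $T\neq\V$, there is a vector $u\in U\setminus T$. Passing from $T$ to $T+\la u\ra$ raises the dimension by one and the weight by at least one.
\end{proof}

\begin{definition}\label{def:sequence}
Let $0=\eps_0<\eps_1<\cdots<\eps_s=n-k$ be the distinct values of $\eps_U(r)$, and let $t_i$ be the least $r$ with $\eps_U(r)=\eps_i$. The \textbf{sequence of maximum non-zero defects} of $U$ is $\eps_U(t_1)<\cdots<\eps_U(t_s)$, and $s$ is its \textbf{length}.
\end{definition}

\subsection{The Delsarte dual}

As in \cite{LP,CMPZ}, we regard $U$ as the projection of a subgeometry. Let $\E$ be an $n$-dimensional $\fqm$-vector space and let $W$ be the $\fq$-span of a basis of $\E$. Let $p\colon\E\to\V$ be an $\fqm$-linear map sending this basis to an $\fq$-basis of $U$, and put $\Gamma=\ker p$. Thus $\V\cong\E/\Gamma$, $U=p(W)$ and $W\cap\Gamma=\{0\}$.

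Fix a non-degenerate reflexive bilinear form on $W$ and extend it $\fqm$-bilinearly to $\E$. Write $\perp'$ and $\perp$ for the orthogonal complements in $W$ and in $\E$. For an $\fq$-subspace $S$ of $W$, put $S^*=\la S\ra$. Then
\begin{equation}\label{eq:star}
\dim S^*=\dim_{\fq}S\qquad\text{and}\qquad (S^{\perp'})^*=(S^*)^\perp .
\end{equation}
The first equality holds because every $\fq$-basis of $W$ is a basis of $\E$. In the second, the left side is contained in the right side and has the same dimension.

\begin{definition}[\cite{CMPZ}]
Let $\V^d=\E/\Gamma^\perp$, a space of dimension $n-k$, and let $p'\colon \E\to\V^d$ be the quotient map. The $\fq$-subspace $U^d=p'(W)$ is a \textbf{Delsarte dual} of $U$.
\end{definition}

The hypothesis of the main theorem is that
\begin{equation}\label{eq:hyp}
w_U(H)<n-1\quad\text{for every hyperplane $H$ of $\V$.}
\end{equation}
It already forces $\la U\ra=\V$, and then $n>k$, since $k-1$ independent vectors of $U$ span a hyperplane. So our standing assumptions cost nothing. The meaning of \eqref{eq:hyp} is the following; compare \cite[Proposition 3.1]{CMPZ}.

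\begin{property}\label{prop:hyp}
Condition \eqref{eq:hyp} holds if and only if $W\cap\Gamma^\perp=\{0\}$.
\end{property}
\begin{proof}
Condition \eqref{eq:hyp} fails exactly when $p(S^*)\neq\V$ for some $\fq$-hyperplane $S$ of $W$. This means that $\Gamma\subseteq S^*$ or, by \eqref{eq:star}, that the one-dimensional $\fq$-space $S^{\perp'}$ lies in $\Gamma^\perp$.
\end{proof}

From now on we assume \eqref{eq:hyp}. Then $W$ meets both $\Gamma$ and $\Gamma^\perp$ trivially, and the setting is \emph{symmetric}: exchanging $\Gamma$ and $\Gamma^\perp$ exchanges $(\V,U,p,k)$ and $(\V^d,U^d,p',n-k)$. Whatever we define or prove for $U$ therefore applies to $U^d$.

\begin{definition}\label{def:Td}
For a subspace $T$ of $\V$, let $S_T=W\cap p^{-1}(T)$ and
\[ T^d=\la p'(S_T^{\perp'})\ra=\frac{(S_T^*)^\perp+\Gamma^\perp}{\Gamma^\perp}\subseteq\V^d. \]
For a subspace $R$ of $\V^d$, we define $S_R\subseteq W$ and $R^d\subseteq \V$ symmetrically.
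\end{definition}

This is the map of \cite[Theorem 1.25]{BPZ}, where it is considered for subspaces with $T=\la T\cap U\ra$. It reverses inclusions, because $T'\subseteq T$ implies $S_{T'}\subseteq S_T$.

\subsection{Covers and minimal subspaces}

We now introduce the object on which the proof is based.

\begin{definition}
Let $T$ be a subspace of $\V$ and $R$ a subspace of $\V^d$. The pair $(T,R)$ is a \textbf{cover} if some $\fq$-subspace $S$ of $W$ satisfies
\[ p(S)\subseteq T\qquad\text{and}\qquad p'(S^{\perp'})\subseteq R. \]
A cover is \textbf{irredundant} if neither of its members can be replaced by a proper subspace of that member to give another cover.
\end{definition}

Replacing $S$ by $S^{\perp'}$ shows that \emph{the exchange of $U$ and $U^d$ turns the cover $(T,R)$ into the cover $(R,T)$}. The next lemma describes the covers from the side of $U$. We put
\[ \bar\eps_U(T)=\max\{\eps_U(T') : T'\subseteq T\}, \]
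so that $T$ is minimal exactly when this maximum is attained only at $T'=T$.

\begin{lemma}\label{lem:cover}
A pair $(T,R)$ is a cover if and only if $T^d\subseteq R$. Moreover, $\codim T^d=\bar\eps_U(T)$.
\end{lemma}
\begin{proof}
The condition $p(S)\subseteq T$ says that $S\subseteq S_T$. Among these $S$, the choice $S=S_T$ gives the smallest $S^{\perp'}$. This proves the first assertion.

The subspace $T^d=(S_T^*\cap\Gamma)^\perp/\Gamma^\perp$ has codimension $\dim(S_T^*\cap\Gamma)$. Let $T'\subseteq T$. The space $S_{T'}^*$ has dimension $w_U(T')$, and $p$ maps it onto $\la T'\cap U\ra$. By the rank--nullity theorem,
\[ \eps_U(T')\leq w_U(T')-\dim\la T'\cap U\ra=\dim(S_{T'}^*\cap\Gamma)\leq\dim(S_T^*\cap\Gamma). \]
Both inequalities are equalities for $T'=\la T\cap U\ra$, since then $T'\cap U=T\cap U$.
\end{proof}

Looking at the irredundant covers, we obtain \cite[Theorem 1.26 and Corollary 1.27]{BPZ}.

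\begin{theorem}\label{thm:minimal}
The map $T\mapsto T^d$ is an inclusion-reversing bijection from the minimal subspaces of $\V$ to the minimal subspaces of $\V^d$, with inverse $R\mapsto R^d$. For every minimal $T$,
\begin{equation}\label{eq:swap}
\dim T^d=n-k-\eps_U(T),\qquad \eps_{U^d}(T^d)=k-\dim T,\qquad w_{U^d}(T^d)=n-w_U(T).
\end{equation}
In particular, the map restricts to a bijection from $\mathcal{E}_U$ to $\mathcal{E}_{U^d}$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:cover}, $(T,R)$ is an irredundant cover if and only if $R=T^d$ and $(T')^d\not\subseteq T^d$ for all $T'\subsetneq T$. As $(T')^d\supseteq T^d$, the second condition says that $\bar\eps_U(T')<\bar\eps_U(T)$ for all $T'\subsetneq T$, that is, that $T$ is minimal.

So the irredundant covers are the pairs $(T,T^d)$ with $T$ minimal. By symmetry they are also the pairs $(R^d,R)$ with $R$ minimal, and this is the bijection. For such a cover $(T,R)$, Lemma \ref{lem:cover} gives $\codim R=\eps_U(T)$ and, by symmetry, $\codim T=\eps_{U^d}(R)$. These are the first two equalities in \eqref{eq:swap}, and the third is their sum. They also show that being proper and having positive defect are exchanged by the bijection.
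\end{proof}

\subsection{Maximum defects of the Delsarte dual}

Looking at the dimensions of the covers, we obtain the main theorem \cite[Theorem 1.28]{BPZ}.

\begin{theorem}\label{thm:main}
Let $U$ be an $n$-dimensional $\fq$-subspace of $\V(k,q^m)$ satisfying \eqref{eq:hyp}, let $U^d$ be a Delsarte dual of $U$, and let $t_i$, $\eps_i$ and $s$ be as in Definition \ref{def:sequence}.
\begin{itemize}
\item[\bf 1.] For all $0\leq a\leq k$ and $0\leq b\leq n-k$,
\begin{equation}\label{eq:main}
\eps_U(a)\geq n-k-b\quad\Longleftrightarrow\quad \eps_{U^d}(b)\geq k-a .
\end{equation}
In particular, $\eps_{U^d}(n-k-\eps_U(t))\geq k-t$ for all $0\leq t\leq k$.
\item[\bf 2.] We have $t_s=k$, and $\eps_{U^d}(n-k-\eps_i)=k-t_i$ for $0\leq i\leq s$. The sequence of maximum non-zero defects of $U^d$ has length $s$ and is
\[ \eps_{U^d}(n-k-\eps_{s-1})=k-t_{s-1}<\cdots<\eps_{U^d}(n-k-\eps_1)=k-t_1<\eps_{U^d}(n-k)=k, \]
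each value being attained for the first time in the dimension shown.
\item[\bf 3.] For $1\leq i\leq s-1$, the map $T\mapsto T^d$ is a bijection from the subspaces of $\V$ of dimension $t_i$ and defect $\eps_i$ to the subspaces of $\V^d$ of dimension $n-k-\eps_i$ and defect $k-t_i$.
\end{itemize}
\end{theorem}
\begin{proof}
{\bf 1.} By Lemma \ref{lem:cover}, a cover $(T,R)$ with $\dim T=a$ and $\dim R=b$ exists if and only if $\bar\eps_U(T)\geq n-k-b$ for some $a$-dimensional $T$. By Property \ref{prop:monotone}, this means that $\eps_U(a)\geq n-k-b$. By symmetry, such a cover exists if and only if $\eps_{U^d}(b)\geq k-a$. For the last claim take $a=t$ and $b=n-k-\eps_U(t)$.

{\bf 2.} Let $0\leq e\leq n-k$. By \eqref{eq:main}, the integer $k-\eps_{U^d}(n-k-e)$ is the least $a$ with $\eps_U(a)\geq e$. Hence
\[ \eps_{U^d}(n-k-e)=k-t_i,\qquad\text{where $i$ is the least index with $\eps_i\geq e$.} \]
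So the values of $\eps_{U^d}$ are the integers $k-t_i$, and $k-t_i$ first occurs in dimension $n-k-\eps_i$. Taking $e=n-k$ gives $k-t_s=\eps_{U^d}(0)=0$.

{\bf 3.} A subspace of dimension $t_i$ and defect $\eps_i$ is minimal, because all subspaces of smaller dimension have smaller defect. By {\bf 2}, the same is true in $\V^d$ for dimension $n-k-\eps_i$ and defect $k-t_i$. By \eqref{eq:swap}, the bijection of Theorem \ref{thm:minimal} matches these two families.
\end{proof}

Equivalence \eqref{eq:main} says that the partitions
\[ \lambda=(\eps_U(k-1),\ldots,\eps_U(0))\qquad\text{and}\qquad \lambda^d=(\eps_{U^d}(n-k-1),\ldots,\eps_{U^d}(0)) \]
are conjugate. Indeed, for $1\leq r\leq k$ and $1\leq e\leq n-k$ it reads
\begin{equation}\label{eq:conjugate}
\lambda_r\geq e\quad\Longleftrightarrow\quad\lambda^d_e\geq r .
\end{equation}

\begin{example}\label{ex:small}
Let $m=3$, let $A$ be a two-dimensional $\fq$-subspace of $\mathbb{F}_{q^3}$, and let
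\[ U=\{(y,x,x^q): y\in A,\ x\in\mathbb{F}_{q^3}\}\subseteq\mathbb{F}_{q^3}^3, \]
so that $k=3$ and $n=5$. A non-zero polynomial $c_1x+c_2x^q$ has at most $q$ roots. Hence every non-zero linear form has $\fq$-rank at least two on $U$, and every hyperplane has weight at most three. The subspace $T=\la(1,0,0)\ra$ has weight two, so $\eps_U(1)=\eps_U(2)=1$ and $\lambda=(1,1,0)$. Therefore $\lambda^d=(2,0)$, and $T^d$ is a one-dimensional subspace of weight three.
\end{example}

\begin{remark}
In \cite{BPZ}, part {\bf 3} is written as an equivalence between a condition on $T$ and a condition on $T^d$. It is to be read as the bijection above, that is, as an equivalence for minimal $T$. In general $T^d$ does not determine $T$: in Example \ref{ex:small}, every hyperplane $H$ containing $T$ has $\bar\eps_U(H)=1$, and so $H^d=T^d$.
\end{remark}

\begin{remark}
The argument also works without \eqref{eq:hyp}, provided that $U$ spans $\V$ and $n>k$. Let $h=\dim_{\fq}(W\cap\Gamma^\perp)$. Then $\dim_{\fq}S_R=w_{U^d}(R)+h$, so the proof of Lemma \ref{lem:cover} gives $\codim R^d=\bar\eps_{U^d}(R)+h$. The bijection between minimal subspaces is unaffected by this constant, and \eqref{eq:main} holds with $\eps_{U^d}(b)+h$ in place of $\eps_{U^d}(b)$.
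\end{remark}

\section{Connections with rank-metric codes and $q$-matroids}

In this section we relate the results above to the two other theories mentioned in the Introduction.

\subsection{Generalized rank weights}

Let $\C\subseteq\fqm^n$ be a linear code of dimension $k$, with $0<k<n$. Assume that $\C$ and $\C^\perp$ are \textbf{non-degenerate}, that is, the columns of their generator matrices $G$ and $G'$ are $\fq$-linearly independent. Let $U$ be the $\fq$-span of the columns of $G$. Following \cite{randrianarisoa}, the \textbf{$r$-th generalized rank weight} of $\C$ is
\[ d_r(\C)=n-\max\{w_U(T):\codim T=r\}=n-k+r-\lambda_r\qquad(1\leq r\leq k). \]

Take $\E=\fqm^n$ and $W=\fq^n$ with the standard inner product, and let $p(x)=xG^\top$. Then $\Gamma=\C^\perp$ and $\Gamma^\perp=\C$, so $p'$ can be identified with $x\mapsto x(G')^\top$. Thus \eqref{eq:hyp} holds by Property \ref{prop:hyp}, and $U^d$ is the $\fq$-span of the columns of $G'$, as observed in \cite[Corollary 2.8]{BPZ}. Ducoat's theorem now follows from \eqref{eq:conjugate}.

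\begin{corollary}[\cite{ducoat}]
The sets $\{d_r(\C):1\leq r\leq k\}$ and $\{n+1-d_e(\C^\perp):1\leq e\leq n-k\}$ form a partition of $\{1,\ldots,n\}$.
\end{corollary}
\begin{proof}
By Property \ref{prop:monotone}, these are subsets of $\{1,\ldots,n\}$ with $k$ and $n-k$ elements. We have
\[ d_r(\C)+d_e(\C^\perp)=n+(e-\lambda_r)+(r-\lambda_e^d). \]
By \eqref{eq:conjugate}, the two brackets are both positive or both non-positive. So the sum is never $n+1$, and the sets are disjoint.
\end{proof}

\subsection{Cyclic flats}

The function $\rho(S)=\dim p(S^*)$ on the $\fq$-subspaces of $W$ is the rank function of the $q$-matroid represented by $U$; see \cite{JP}. Its nullity is $\nu(S)=\dim_{\fq}S-\rho(S)$. An $\fq$-subspace $S$ is a \textbf{flat} if every $\fq$-subspace properly containing it has larger rank. It is \textbf{cyclic} if every proper $\fq$-subspace of $S$ has smaller nullity.

\begin{proposition}
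The map $T\mapsto S_T$ is a bijection from the minimal subspaces of $\V$ to the cyclic flats of $\rho$. Moreover, $S_{T^d}=S_T^{\perp'}$ for every minimal $T$.
\end{proposition}
\begin{proof}
An $\fq$-subspace $S$ is a flat exactly when $S=S_{p(S^*)}$. So the flats correspond bijectively to the subspaces $T$ with $T=\la T\cap U\ra$, and for these $\nu(S_T)=\eps_U(T)$. Every minimal subspace is of this kind, because $\eps_U(\la T\cap U\ra)\geq\eps_U(T)$.

Let $T=\la T\cap U\ra$. If $S_T$ is cyclic and $T'\subsetneq T$, then $S_{T'}\subsetneq S_T$, and so $\eps_U(T')\leq\nu(S_{T'})<\eps_U(T)$. Conversely, let $T$ be minimal, let $S\subsetneq S_T$ and put $T'=p(S^*)$. If $T'=T$, then $\nu(S)<\nu(S_T)$ because the ranks agree. Otherwise $\nu(S)\leq\eps_U(T')<\eps_U(T)=\nu(S_T)$.

Finally, $S_T^{\perp'}\subseteq S_{T^d}$ by Definition \ref{def:Td}, and the two spaces have the same dimension by \eqref{eq:swap}.
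\end{proof}

Theorem \ref{thm:minimal} is therefore the geometric form, for representable $q$-matroids, of the known fact that orthogonal complementation exchanges the cyclic flats of a $q$-matroid with those of its dual; see \cite{AB} and \cite[Theorem 2.7]{GLJ}.

\end{document}
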